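\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\operatorname{N}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\dv}{\operatorname{div}}

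\begin{document}

\title[Transcendental pseudo-effective thresholds]
{Transcendental pseudo-effective thresholds of line bundles on smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudo-effective threshold of a line bundle $L$ along a prime divisor $\Gamma$ is the largest $s$ for which $L-s\Gamma$ is pseudo-effective. We show that it can be transcendental, and that the same is true of the coefficient of $\Gamma$ in the divisorial Zariski decomposition of $L$.

First, we express these invariants, for an eigenvector of a pseudo-automorphism in the pseudo-effective cone, as a series along the orbit of a valuation. Next, we make this orbit execute a prescribed register program. Finally, we replace the irrational eigenvector by a line bundle without changing the invariants.

It follows that a divisorial Zariski decomposition can have arbitrarily many algebraically independent coefficients, and that a Newton--Okounkov body of an ample line bundle can have a transcendental extreme point. The line bundles $L$ that we construct are not big.
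\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex. For a smooth projective variety $X$, let $\N^1(X)$ be the space of $\R$-divisors modulo numerical equivalence, and let $\PE(X)\subseteq \N^1(X)$ be the pseudo-effective cone. Given $D\in\PE(X)$, a prime divisor $\Gamma$ and an ample divisor $H$, set
\begin{align*}
\tau_\Gamma(D)&:=\sup\{s\in\R \mid D-s\Gamma\in \PE(X)\},\\
\sigma_\Gamma(D)&:=\lim_{\delta\to 0^+}\inf\{\ord_\Gamma(\Delta)\mid 0\le \Delta\equiv D+\delta H\}.
\end{align*}
The first number is the {\it pseudo-effective threshold} of $D$ along $\Gamma$. The second is the coefficient of $\Gamma$ in the negative part of the {\it divisorial Zariski decomposition} of $D$; see \cite[Chapter III]{Na} and \cite{Bo}.

Suppose that $D$ is the class of a line bundle. Cutkosky \cite{Cu} discovered that the coefficients of a Zariski decomposition need not be rational. On the other hand, the nef threshold of an ample line bundle along any divisor is algebraic, by the Nakai criterion for real classes of Campana and Peternell \cite{CP}; see also \cite{CEL}. This raises the problem of whether $\tau_\Gamma(D)$ and $\sigma_\Gamma(D)$ are always algebraic. To our knowledge, no transcendental value of either has appeared in the literature. Our main result is that such values exist.

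\begin{theorem}\label{thmA}
There are a smooth projective variety $Y$, a pseudo-effective line bundle $L$ on $Y$ and a smooth prime divisor $\Gamma\subseteq Y$, all defined over $\Q$, such that $\tau_\Gamma(L)=\sigma_\Gamma(L)$ is a transcendental number.
\end{theorem}

The values can be prescribed to be certain classical lacunary series.

\begin{theorem}\label{thmB}(cf.~Theorem \ref{thm-program})
There is a real algebraic number $q\in(0,1)$ with the following property. Let $0\le n_0<n_1<\cdots$ be integers such that
$$n_{j+2}-n_{j+1}=d\,(n_{j+1}-n_j)+e\qquad (j\ge 0)$$
for some integers $d\ge 1$ and $e$. Then there are a smooth projective variety $Y$, a pseudo-effective line bundle $L$ and a smooth prime divisor $\Gamma$, all defined over $\Q$, with
$$\tau_\Gamma(L)=\sigma_\Gamma(L)=\sum_{j\ge 0}q^{n_j}.$$
In particular, the theta value $\sum_{j\ge 0} q^{j^2}$ and the numbers $\sum_{j\ge 0} q^{d^j}$ for $d\ge 2$ all occur.
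\end{theorem}

There is no bound on the transcendence degree needed to write down a divisorial Zariski decomposition.

\begin{corollary}\label{corA}
For every $k\ge 1$, there are a smooth projective variety $Y$, a pseudo-effective line bundle $L$ and prime divisors $\Gamma_1,\dots,\Gamma_k$, all defined over $\Q$, such that the $k$ numbers $\sigma_{\Gamma_i}(L)=\tau_{\Gamma_i}(L)$ are algebraically independent over $\Q$.
\end{corollary}

Theorem \ref{thmA} has the following analytic form.

\begin{corollary}\label{corB}
Let $Y,L,\Gamma$ be as in Theorem \ref{thmA}. Then every closed positive $(1,1)$-current in the integral class $c_1(L)$ has transcendental generic Lelong number along $\Gamma$.
\end{corollary}

The phenomenon is also visible on ample line bundles. See \cite{LM} for admissible flags and Newton--Okounkov bodies.

\begin{corollary}\label{corC}
There are a smooth complex projective variety, an ample line bundle and an admissible flag whose Newton--Okounkov body has an extreme point with a transcendental coordinate.
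\end{corollary}

\begin{remark}
On a surface, $\sigma_\Gamma(L)$ is rational by the classical Zariski decomposition, and $\tau_\Gamma(L)$ has degree at most two over $\Q$ when $L$ is big; see \cite{KLM12}, where non-polyhedral Newton--Okounkov bodies of ample line bundles are also constructed. K\"uronya, Lozovanu and Maclean \cite{KLM13} showed that volume functions can be transcendental. There the transcendence comes from integrating over a region with algebraic boundary, and the pseudo-effective cone itself is semi-algebraic over $\Q$.
\end{remark}

\begin{remark}
The proof draws on the following earlier ideas.
\begin{itemize}
\item[(1)] In Section \ref{sec-wehler} we use the covering involutions of hypersurfaces of multidegree $(2,\dots,2)$, whose action on divisor classes was described by Cantat and Oguiso \cite{CO}. Lesieutre \cite{Le} used an eigenvector of a sequence of Cremona transformations to produce a class whose diminished base locus has infinitely many components.
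\item[(2)] The series in Proposition \ref{prop-series} is analogous to the local canonical heights of Call and Silverman \cite{CS}. Aperiodic series of this kind underlie the irrational local heights of DeMarco and Ghioca \cite{DG} and the transcendental dynamical degree of Bell, Diller and Jonsson \cite{BDJ}.
\item[(3)] In Section \ref{sec-linebundle} we combine Cutkosky's projective bundles \cite{Cu} with Hermite's quadratic forms for locating real roots.
\end{itemize}
The main new step is in Section \ref{sec-program}. We choose a valuation whose orbit carries out a given program, in such a way that the aperiodic part of the series records the times at which a zero test succeeds.
\end{remark}

The line bundles in Theorem \ref{thmA} are not big, so the line $L-s\Gamma$ meets $\PE(Y)$ only in its boundary. We do not settle the following question.

\begin{question}
Let $L$ be a big line bundle on a smooth projective variety and $\Gamma$ a prime divisor. Are $\tau_\Gamma(L)$ and $\sigma_\Gamma(L)$ algebraic?
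\end{question}

\section{Preliminary results}

Let $X$ be a smooth projective variety. A {\it divisorial valuation} is a valuation $v=\ord_E$ of $\C(X)$, where $E$ is a prime divisor on a smooth projective variety $Z$ with a birational morphism $\mu:Z\to X$. For an $\R$-divisor $\Delta$ on $X$ we put $v(\Delta):=\ord_E(\mu^*\Delta)$. The {\it log discrepancy} of $v$ is $\ld(v):=1+\ord_E(K_{Z/X})$.

\begin{definition}\label{def-order}
A class $D\in\PE(X)$ {\it has order $t$ along $v$} if $v(\Delta_k)\to t$ for every sequence of effective $\R$-divisors $\Delta_k$ whose classes converge to $D$. When $v=\ord_\Gamma$ for a prime divisor $\Gamma\subseteq X$, we say that $D$ has order $t$ along $\Gamma$.

A real number $t$ is {\it realizable} if there are a smooth projective variety $Y$, a pseudo-effective line bundle $L$ and a smooth prime divisor $\Gamma$, all defined over $\Q$, such that $L$ has order $t$ along $\Gamma$.
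\end{definition}

\begin{lemma}\label{lem-basic}
Suppose that $D\in\PE(X)$ has order $t$ along a prime divisor $\Gamma$. Then:
\begin{itemize}
\item[(1)] $\sigma_\Gamma(D)=\tau_\Gamma(D)=t$.
\item[(2)] $D$ is not big.
\item[(3)] If $0\le\alpha\le t$ and $\gamma>0$, then $\gamma(D-\alpha\Gamma)$ is pseudo-effective and has order $\gamma(t-\alpha)$ along $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The equality $\sigma_\Gamma(D)=t$ is immediate from the definitions. Take effective $\Delta_k$ with classes converging to $D$. The divisors $\Delta_k-\ord_\Gamma(\Delta_k)\Gamma$ are effective and their classes converge to $D-t\Gamma$. So $D-\alpha\Gamma\in\PE(X)$ for all $\alpha\le t$.

Conversely, let $\alpha\ge0$ and let $\Delta'_k$ be effective with classes converging to $D-\alpha\Gamma$. Applying the hypothesis to $\Delta'_k+\alpha\Gamma$ gives $\ord_\Gamma(\Delta'_k)\to t-\alpha$. In particular $\alpha\le t$. This proves (1) and (3).

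If $D$ were big, then $D\equiv A+\Delta$ with $A$ ample and $\Delta\ge 0$. Since $A-s\Gamma$ is ample for small $s\ge 0$, the class $D$ would contain effective divisors with different orders along $\Gamma$. This proves (2).
\end{proof}

\begin{lemma}\label{lem-izumi}
Let $H$ be very ample on $X$ and $n=\dim(X)$. Then
$$v(\Delta)\le \ld(v)\,(\Delta\cdot H^{n-1})$$
for every divisorial valuation $v$ and every effective $\R$-divisor $\Delta$.
\end{lemma}

\begin{proof}
By linearity we may assume that $\Delta$ is prime. Its multiplicity at every point is at most $\delta:=\Delta\cdot H^{n-1}$. An effective $\Q$-divisor with multiplicity less than $1$ everywhere has trivial multiplier ideal \cite[Proposition 9.5.13]{La}. Hence $c\,v(\Delta)<\ld(v)$ for every rational $c\in(0,1/\delta)$.
\end{proof}

For classes $D$ on $X$ and $D'$ on $X'$, we write $D\boxplus D'$ for the sum of their pullbacks to $X\times X'$.

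\begin{lemma}\label{lem-transfer}
Let $X$, $X'$ and $Z$ be smooth projective varieties.
\begin{itemize}
\item[(1)] Let $\mu:Z\to X$ be a birational morphism and $E\subseteq Z$ a prime divisor. If $D\in\PE(X)$ has order $t$ along $\ord_E$, then $\mu^*D$ has order $t$ along $E$.
\item[(2)] $D\boxplus D'$ is pseudo-effective if and only if both $D$ and $D'$ are. In this case, if $D$ has order $t$ along a prime divisor $\Gamma$, then $D\boxplus D'$ has order $t$ along $\Gamma\times X'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\Delta_k$ be effective with classes converging to $\mu^*D$. The classes of $\mu_*\Delta_k$ converge to $D$, so $\ord_E(\mu^*\mu_*\Delta_k)\to t$. The divisors $\Delta_k-\mu^*\mu_*\Delta_k$ are $\mu$-exceptional and their classes converge to $0$. The exceptional prime divisors are linearly independent in $\N^1(Z)$, so all coefficients of $\Delta_k-\mu^*\mu_*\Delta_k$ tend to $0$.

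(2) Let $\Delta$ be an effective $\R$-divisor on $X\times X'$. For general $x'\in X'$, its restriction to $X\times\{x'\}$ is effective and has order $\ord_{\Gamma\times X'}(\Delta)$ along $\Gamma$. The restriction map $\N^1(X\times X')\to\N^1(X)$ is linear, is independent of $x'$, and sends $D\boxplus D'$ to $D$. This gives the last assertion and, by symmetry, the ``only if'' part of the first. The ``if'' part is clear.
\end{proof}

We use the following form of the Perron--Frobenius theorem.

\begin{theorem}\label{thm-birkhoff}(\cite{Bi})
Let $\Phi$ be a linear endomorphism of a finite dimensional real vector space. Let $K$ be a closed convex cone which has nonempty interior, contains no line, and satisfies $\Phi(K)\subseteq K$. Then the spectral radius of $\Phi$ is an eigenvalue with an eigenvector in $K$.
\end{theorem}

Part (1) of the next theorem is a consequence of Nesterenko's theorem \cite{Ne}.

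\begin{theorem}\label{thm-trans}
Let $q$ be an algebraic number with $0<|q|<1$.
\begin{itemize}
\item[(1)] (\cite{Ber}, \cite{DNNS}) The number $\sum_{j\ge0}q^{j^2}$ is transcendental.
\item[(2)] (\cite{Ni}) The numbers $\sum_{j\ge 0}q^{d^j}$, $d=2,3,\dots$, are algebraically independent over $\Q$.
\end{itemize}
\end{theorem}

\section{Properties of the universal Wehler hypersurface}\label{sec-wehler}

Fix $N\ge 3$. Let $V$ be the space of polynomials $F=\sum_m a_mx^m$ in $x_1,\dots,x_N$ which have degree at most $2$ in each variable. We identify $V$ with $H^0((\PP^1)^N,\OO(2,\dots,2))$ and write $|V|$ for the corresponding linear system. Set
$$X:=\{(x,[F])\in(\PP^1)^N\times |V| \mid F(x)=0\}.$$
Fix a nonconstant monomial $x^{m_*}\in V$, and consider the divisors $H_j:=\{x_j=\infty\}$ and $\Theta:=\{a_{m_*}=0\}$ on $X$. Since $X$ is a projective bundle over $(\PP^1)^N$, it is smooth, and $\Pic(X)$ is freely generated by $H_1,\dots,H_N,\Theta$. We write the class of an $\R$-divisor $D$ as
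$$D=d_0(D)\,\Theta+\sum_{j=1}^N d_j(D)\,H_j.$$

Let $U$ be the complement of $\Theta\cup H_1\cup\dots\cup H_N$. On $U$ we normalize $a_{m_*}=1$, and the equation $F(x)=0$ determines the constant term $a_0$. So $U$ is an affine space with coordinates $x_1,\dots,x_N$ and $a_m$, $m\ne 0,m_*$.

For each $i$, write $F=A_ix_i^2+B_ix_i+C_i$ with $A_i,B_i,C_i$ free of $x_i$. The constant term $a_0$ occurs only in $C_i$. Exchanging the two roots defines a birational involution $\iota_i$ of $X$. It is given on $U$ by
\begin{equation}\label{eq-iota}
x_i\longmapsto -\frac{B_i}{A_i}-x_i,
\end{equation}
and it fixes all the other coordinates.

\begin{lemma}\label{lem-involution}(cf.~\cite{CO})
The map $\iota_i$ is an isomorphism in codimension one. As divisors, $\iota_i^*\Theta=\Theta$, $\iota_i^*H_j=H_j$ for $j\neq i$, and
$$\iota_i^*H_i=-H_i+2\sum_{j\ne i}H_j+\Theta+\dv(A_i).$$
\end{lemma}

\begin{proof}
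Let $\pi_i:X\to(\PP^1)^{N-1}\times|V|$ forget $x_i$, and let $\hat A,\hat B,\hat C$ be the homogenizations of $A_i,B_i,C_i$. At each point of $(\PP^1)^{N-1}$ they are three independent linear forms on $V$. So their common zero locus has codimension $3$, and its preimage in $X$ has codimension $2$. Outside this preimage, $\pi_i$ is a finite flat double cover with covering involution $\iota_i$. This proves everything except the last formula.

On the same open set, let $(S_i:T_i)$ be local homogeneous coordinates for $x_i$, and let $(S_i':T_i')$ be those for $x_i\circ\iota_i$. Then
$$\hat AS^2+\hat BST+\hat CT^2=(\text{unit})\cdot(T_iS-S_iT)(T_i'S-S_i'T).$$
Hence $\dv(\hat A)=H_i+\iota_i^*H_i$. On the other hand, $\dv(\hat A)=\dv(A_i)+2\sum_{j\ne i}H_j+\Theta$.
\end{proof}

Thus $s_i:=\iota_i^*$ is a linear involution of $\N^1(X)$ which preserves $\PE(X)$. In coordinates it is
\begin{equation}\label{eq-s}
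d_i\mapsto -d_i,\qquad d_j\mapsto d_j+2d_i\quad(j\ne 0,i),\qquad d_0\mapsto d_0+d_i.
\end{equation}

For a divisorial valuation $v$, define $\iota_{i*}v$ by $(\iota_{i*}v)(\varphi)=v(\varphi\circ\iota_i)$. We say that $v$ is {\it centred on $U$} if it is nonnegative on all the coordinates of $U$.

\begin{lemma}\label{lem-step}
Suppose that $v$ and $v':=\iota_{i*}v$ are both centred on $U$. Then $\ld(v')=\ld(v)$, and for every $\R$-divisor $\Delta$ on $X$ we have
$$v(\iota_i^*\Delta)=v'(\Delta)+d_i(\Delta)\,v(A_i).$$
\end{lemma}

\begin{proof}
Let $\omega$ be the wedge product of the differentials of the coordinates of $U$. If $\ord_E$ is centred on $U$, then its log discrepancy is $1+\ord_E(\omega)$. By \eqref{eq-iota} we have $\iota_i^*\omega=-\omega$, which gives the first assertion.

Both sides of the formula are linear in $\Delta$. It holds for principal divisors by the definition of $v'$. Since $v$ and $v'$ vanish on $\Theta,H_1,\dots,H_N$, it holds for these divisors by Lemma \ref{lem-involution}. Together they span all $\R$-divisors.
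\end{proof}

For the rest of this section, fix a sequence $(i_n)_{n\ge1}$ in $\{1,\dots,N\}$ which is periodic with period $\ell$, takes at least three values, and satisfies $i_n\ne i_{n+1}$ for all $n$. Put
$$\Phi:=s_{i_1}\circ s_{i_2}\circ\cdots\circ s_{i_\ell}.$$

\begin{lemma}\label{lem-eigen}
There are a real algebraic number $\lambda>1$ and a nonzero class $D\in\PE(X)$, with coordinates in $\Q(\lambda)$, such that $\Phi(D)=\lambda D$ and the following holds. Put
$$D_0:=D,\qquad D_n:=s_{i_n}(D_{n-1}),\qquad w_n:=d_{i_n}(D_n).$$
Then $D_{n+\ell}=\lambda^{-1}D_n$ for all $n\ge 0$, and $w_n>0$ for all $n\ge 1$.
\end{lemma}

\begin{proof}
For $1\le i\le N$, consider the closed convex cone
$$K_i:=\{d_0\ge 0,\ d_i\le 0,\ d_j\ge -d_i \text{ for all } j\ne 0,i\}\subseteq\N^1(X).$$
It has nonempty interior and contains no line. On $K_i$ we have $d_j+d_k\ge0$ for any two distinct indices $j,k\geq 1$. So \eqref{eq-s} gives $s_j(K_i)\subseteq K_j$ whenever $j\ne i$.

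Let $G_k\in K_{i_{k+1}}$ be any class, and define $G_{n-1}:=s_{i_n}(G_n)$ and $g_n:=d_{i_n}(G_n)$ for $n=k,\dots,1$. Then $G_n\in K_{i_{n+1}}$ and $g_n\ge0$. By \eqref{eq-s}, $g_{n-1}=d_{i_{n-1}}(G_n)+2g_n$ for $n\ge2$. Therefore
\begin{equation}\label{eq-mono}
g_{n-1}\ge g_n,\qquad\text{and}\qquad g_{n-1}\ge 2g_n\ \text{ if }\ i_{n-1}\ne i_{n+1}.
\end{equation}
The second case occurs in every period, because $(i_n)$ takes at least three values.

Apply this with $k=h\ell$ and $G_k=G:=\Theta+\sum_{j\ne i_1}H_j\in K_{i_1}$. Then $g_k=1$, and so $-d_{i_1}(\Phi^hG)=g_1\ge 2^{h-1}$. Hence the spectral radius $\lambda$ of $\Phi$ is at least $2$.

The class $G$ is the pullback of an ample class by the generically finite morphism $\pi_{i_1}$, so it is big. Hence the cone $K:=K_{i_1}\cap\PE(X)$ has nonempty interior. Since $i_\ell\neq i_1$, we have $\Phi(K)\subseteq K$. By Theorem \ref{thm-birkhoff}, there is a nonzero $D\in K$ with $\Phi(D)=\lambda D$.

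Each $s_i$ is an involution, so $D_\ell=\Phi^{-1}(D)=\lambda^{-1}D$. It follows that $D_{n+\ell}=\lambda^{-1}D_n$ and $w_{n+\ell}=\lambda^{-1}w_n$. Taking $G_{h\ell}=D_{h\ell}$ in \eqref{eq-mono}, we see that $(w_n)$ is nonnegative and nonincreasing. If one term vanished, then all of them would. This would give $D_\ell=D_0$ by \eqref{eq-s}, which is impossible as $\lambda>1$. So $w_n>0$ for all $n$.

It remains to normalize $D$. A direct computation with \eqref{eq-s} shows that every $s_i$ preserves the quadratic form
$$\Big(\sum_{j=1}^Nd_j\Big)^2-(N-2)\sum_{j=1}^Nd_j^2.$$
This form has radical $\R\Theta$, and it has signature $(1,N-1)$ on $\N^1(X)/\R\Theta$. The $\lambda$-eigenspace of $\Phi$ is totally isotropic because $\lambda^2\ne 1$. It does not contain $\Theta$ because $\Phi(\Theta)=\Theta$. So it is a line. As $\Phi$ is an integral matrix, $\lambda$ is algebraic and a positive multiple of $D$ has coordinates in $\Q(\lambda)$.
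\end{proof}

\begin{proposition}\label{prop-series}
Let $D$ and $w_n$ be as in Lemma \ref{lem-eigen}. Let $v_0$ be a divisorial valuation and put $v_n:=\iota_{i_n*}v_{n-1}$. Assume that every $v_n$ is centred on $U$, and set $c_n:=v_{n-1}(A_{i_n})\ge0$. Then $\sum_{n\ge1}w_nc_n$ converges, and $D$ has order $\sum_{n\ge 1}w_nc_n$ along $v_0$.
\end{proposition}

\begin{proof}
For an effective $\R$-divisor $\Delta$, put $\Delta^{(0)}:=\Delta$ and $\Delta^{(n)}:=\iota_{i_n}^*\Delta^{(n-1)}$. These divisors are effective, and $\Delta^{(n-1)}=\iota_{i_n}^*\Delta^{(n)}$. By Lemma \ref{lem-step}, for every $h\geq 1$,
$$v_0(\Delta)=\sum_{n=1}^{h\ell}d_{i_n}(\Delta^{(n)})\,c_n+v_{h\ell}(\Delta^{(h\ell)}).$$
Fix a very ample divisor $H$. By Lemmas \ref{lem-izumi} and \ref{lem-step},
$$0\le v_{h\ell}(\Delta^{(h\ell)})\le \ld(v_0)\,(\Delta^{(h\ell)}\cdot H^{\dim(X)-1}).$$

Now let $\Delta_k$ be effective with classes converging to $D$. For fixed $n$, the classes of $\Delta_k^{(n)}$ converge to $D_n$. So the sequence $(v_0(\Delta_k))_k$ is bounded, and each of its limit points $t$ satisfies
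$$0\le t-\sum_{n=1}^{h\ell}w_nc_n\le \lambda^{-h}\ld(v_0)\,(D\cdot H^{\dim(X)-1}).$$
Letting $h\to\infty$ finishes the proof.
\end{proof}

\section{From algebraic classes to line bundles}\label{sec-linebundle}

The class $D$ of Lemma \ref{lem-eigen} is only defined over a number field. In this section we replace such a class by a line bundle on a larger variety.

\begin{lemma}\label{lem-bundle}
Let $L_0,\dots,L_r$ be line bundles on a smooth projective variety $B$. Suppose that the convex hull of their classes meets $\PE(B)$ in a single point $M$, and that $M$ has order $t$ along a prime divisor $\Gamma_B$. Let $\pi:Y=\PP(L_0\oplus\dots\oplus L_r)\to B$ be the bundle of one-dimensional quotients. Then $L:=\OO_Y(1)$ is pseudo-effective and has order $t$ along $\Gamma:=\pi^{-1}(\Gamma_B)$.
\end{lemma}

\begin{proof}
Each $L-\pi^*L_j$ is effective. So $L-\pi^*M$ is the class of an effective $\R$-divisor, and $L$ is pseudo-effective.

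An effective integral divisor on $Y$ is defined by a section of some $eL+\pi^*P$ with $e\ge0$. Such a section is a collection of sections
$$s_\kappa\in H^0\Big(B,\,P+\sum_j\kappa_jL_j\Big),\qquad \kappa_j\ge0,\quad \sum_j\kappa_j=e,$$
and its order along $\Gamma$ is $\min_\kappa\ord_{\Gamma_B}(s_\kappa)$. Choose a $\kappa$ attaining this minimum for each component of an effective $\R$-divisor $\Delta\equiv eL+\pi^*P$, and add up the divisors $\dv(s_\kappa)$ with the coefficients of $\Delta$. We obtain an effective $\R$-divisor $\Delta'$ on $B$ and real numbers $\kappa_j\geq 0$ with
$$\ord_{\Gamma_B}(\Delta')=\ord_\Gamma(\Delta),\qquad \Delta'\equiv P+\sum_j\kappa_jL_j,\qquad\sum_j\kappa_j=e.$$

Suppose that the classes of $\Delta_k\equiv e_kL+\pi^*P_k$ converge to $L$. Then $e_k\to1$ and $P_k\to0$. So the classes of the $\Delta_k'$ are bounded, and each limit point is a pseudo-effective convex combination of the $L_j$. Hence they converge to $M$, and $\ord_\Gamma(\Delta_k)=\ord_{\Gamma_B}(\Delta_k')\to t$.
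\end{proof}

\begin{lemma}\label{lem-hermite}
Let $\mathbb{K}\subseteq\R$ be a number field with $\Q$-basis $e_1,\dots,e_n$. Choose $\eta\in \mathbb{K}$ which is positive, and whose image under every other real embedding is negative. Then a $\Q$-linear map $\Lambda:\mathbb{K}\to\R$ is the inclusion if and only if $\Lambda(1)=1$ and both matrices $(\Lambda(e_ie_j))_{i,j}$ and $(\Lambda(\eta e_ie_j))_{i,j}$ are positive semidefinite.
\end{lemma}

\begin{proof}
Such an $\eta$ exists because $\mathbb{K}$ is dense in $\mathbb{K}\otimes_\Q\R\cong\R^{r_1}\times\C^{r_2}$. The inclusion clearly satisfies the conditions.

Conversely, extend $\Lambda$ to an $\R$-linear form on $\mathbb{K}\otimes_\Q\R$. The conditions say that $\Lambda(x^2)\ge0$ and $\Lambda(\eta x^2)\ge0$ for all $x$. Every element of a complex factor is a square, so $\Lambda$ vanishes on these factors. Let $e$ be the idempotent of a real factor other than the given one. Then $\Lambda(e)\ge0$ and $\Lambda(\eta e)\ge0$, while $\eta e$ is a negative multiple of $e$. So $\Lambda(e)=0$. Since $\Lambda(1)=1$, the map $\Lambda$ is the inclusion.
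\end{proof}

\begin{proposition}\label{prop-realize}
Let $Z$ be a smooth projective variety, $E$ a smooth prime divisor and $G_1,\dots,G_h$ integral divisors on $Z$, all defined over $\Q$. Let $m_1,\dots,m_h$ be real algebraic numbers. If $\sum_km_kG_k$ is pseudo-effective and has order $t$ along $E$, then $t$ is realizable.
\end{proposition}

\begin{proof}
Let $\mathbb{K}\subseteq\R$ be a number field containing the $m_k$, and keep the notation of Lemma \ref{lem-hermite}. Put $W:=\Hom_\Q(\mathbb{K},\R)$, and let $\Lambda_0\in W$ be the inclusion. For $\Lambda\in W$, let $S(\Lambda)$ be the block diagonal symmetric matrix of size $2n+2$ with blocks
$$(\Lambda(e_ie_j))_{i,j},\qquad(\Lambda(\eta e_ie_j))_{i,j},\qquad\Lambda(1)-1,\qquad1-\Lambda(1).$$
By Lemma \ref{lem-hermite}, $S(\Lambda)$ is positive semidefinite if and only if $\Lambda=\Lambda_0$.

Let $C$ be an elliptic curve over $\Q$ with origin $o$, and let $p_i$ be the projections of $J:=C^{2n+2}$. For a real symmetric matrix $S$ of size $2n+2$, set
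$$\theta(S):=\sum_iS_{ii}\,p_i^*o+\sum_{i<j}S_{ij}\big((p_i+p_j)^*o-p_i^*o-p_j^*o\big).$$
The Hermitian form of $\theta(S)$ is a positive multiple of $\sum_{i,j}S_{ij}z_i\bar z_j$. A class on an abelian variety is pseudo-effective exactly when its Hermitian form is positive semidefinite. So $\theta(S)\in\PE(J)$ if and only if $S$ is positive semidefinite.

On $B:=Z\times J$, consider the $\R$-divisors
$$\Psi(\Lambda):=\Big(\sum_k\Lambda(m_k)G_k\Big)\boxplus\theta(S(\Lambda)).$$
By Lemma \ref{lem-transfer}(2), $\Psi(\Lambda)$ is pseudo-effective if and only if $\Lambda=\Lambda_0$, and $\Psi(\Lambda_0)$ has order $t$ along $E\times J$.

The map $\Psi$ is affine, its linear part is rational, and $\Psi(0)$ is an integral divisor. Take a rational simplex in $W$ with $0$ in its interior, and dilate it by a sufficiently large and divisible integer. The resulting simplex contains $\Lambda_0$, and $\Psi$ sends its vertices to integral divisors $L_0,\dots,L_n$ defined over $\Q$. Now apply Lemma \ref{lem-bundle} with $\Gamma_B=E\times J$.
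\end{proof}

\section{Register programs and orbits of valuations}\label{sec-program}

For a statement $\mathcal{S}$, let $[\mathcal{S}]$ be $1$ if $\mathcal{S}$ is true and $0$ otherwise.

\begin{definition}\label{def-program}
A {\it program} with registers $u_1,\dots,u_r$ is a list of $p\ge2$ instructions
$$u_{j_k}\leftarrow R_k-u_{j_k}\qquad(1\le k\le p),$$
where each $R_k$ is of one of the following two types.
\begin{itemize}
\item[(a)] A polynomial over $\Q$ in the registers other than $u_{j_k}$, of degree at most $2$ in each of them.
\item[(b)] A {\it test} $[\psi_k=0]$, where $\psi_k$ is a linear form over $\Q$ in the registers other than $u_{j_k}$.
\end{itemize}
The {\it shape} of the program is $(r;j_1,\dots,j_p)$.

Given an {\it input} in $\Q^r$, we execute the instructions in order, and repeat the list forever. The repetitions are called {\it rounds} and are numbered $0,1,2,\dots$. If the $k$-th instruction is a test, let $\mathcal{Z}_k$ be the set of rounds in which it {\it succeeds}, that is, in which $\psi_k=0$ when the instruction is executed. Otherwise put $\mathcal{Z}_k:=\emptyset$.
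\end{definition}

\begin{theorem}\label{thm-program}
For every shape, there are a real algebraic number $q\in(0,1)$ and positive numbers $\beta_1,\dots,\beta_p\in\Q(q)$ with the following property. For every program of this shape, every input, and every real algebraic $\gamma>0$, the number
$$\gamma\sum_{k=1}^p\beta_k\sum_{n\in \mathcal{Z}_k}q^n$$
is realizable.
\end{theorem}

\begin{proof}
{\it Step 1: the variety and the class.}
We apply Section \ref{sec-wehler} with $N=1+r+p$, and name the variables $x_1,\dots,x_N$ as
$$\eps,\quad u_1,\dots,u_r,\quad z_1,\dots,z_p.$$
The variable $z_k$ will serve as a switch for the $k$-th instruction. Take $x^{m_*}=z_1^2$. Let $(i_n)$ be the sequence of period $\ell=3p$ whose first period lists the variables
$$z_1,\,u_{j_1},\,z_1,\quad z_2,\,u_{j_2},\,z_2,\quad\dots,\quad z_p,\,u_{j_p},\,z_p.$$
Since $p\ge2$, Lemma \ref{lem-eigen} applies and gives $\lambda$, $D$ and $w_n$. They depend only on the shape. Put $q:=\lambda^{-1}$ and $\beta_k:=w_{3k-1}$.

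\smallskip
{\it Step 2: the valuation.}
Put $(P_k,Q_k):=(1,R_k)$ for an instruction of type (a), and $(P_k,Q_k):=(\psi_k^2+\eps,\ \eps)$ for one of type (b). Define
$$F^\circ:=\sum_{k=1}^p\Big(z_k^2-z_k+\eps z_k^2\big(P_ku_{j_k}^2-Q_ku_{j_k}\big)\Big)=\sum_m a_m^\circ x^m.$$
This polynomial has rational coefficients and degree at most $2$ in each variable, including $\eps$. Also $a^\circ_{m_*}=1$.

Let $(b_1,\dots,b_r)$ be the input. Let $v_0$ be the monomial valuation on the affine space $U$ with weights
$$v_0(\eps)=v_0(u_j-b_j)=v_0(z_k)=1,\qquad v_0(a_m-a_m^\circ)=3\quad(m\ne0,m_*).$$
Its centre is a rational point of $U$. Blow up this point. Then, twice in succession, blow up the intersection of the newest exceptional divisor with the strict transform of $\{a_m=a_m^\circ\text{ for all }m\ne0,m_*\}$. This gives a birational morphism $\mu:Z\to X$ of smooth projective varieties over $\Q$. The last exceptional divisor $E$ is smooth, and $v_0=\ord_E$.

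\smallskip
{\it Step 3: the orbit of the valuation.}
Put $v_n:=\iota_{i_n*}v_{n-1}$. The functions $\eps$ and $a_m$ are fixed by all the involutions that we use. So for all $n$,
\begin{equation}\label{eq-fixed}
v_n(\eps)=1,\qquad v_n(a_m-a_m^\circ)=3\quad(m\ne0,m_*).
\end{equation}
Say that a function $\varphi$ {\it has value $b\in\Q$ at time $n$} if $v_n(\varphi-b)\ge1$. At time $0$, the registers have the input values and all switches have value $0$.

We claim the following. Suppose that, just before a block $z_k,u_{j_k},z_k$, all registers have rational values and all switches have value $0$. Then the three involutions of the block change these values as follows.
\begin{itemize}
\item[(i)] The first changes the value of $z_k$ to $1$, and has $c_n=0$.
\item[(ii)] The second executes the $k$-th instruction. It has $c_n=2$ if this instruction is a successful test, and $c_n=1$ otherwise.
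\item[(iii)] The third changes the value of $z_k$ back to $0$, and has $c_n=0$.
\end{itemize}
Here $c_n=v_{n-1}(A_{i_n})$, as in Proposition \ref{prop-series}.

Consider the $n$-th involution. Write $A=A_{i_n}$ and $B=B_{i_n}$, and let $O(\eps^e)$ denote any function on which $v_{n-1}$ is at least $e$. By \eqref{eq-iota}, only the value of $x_{i_n}$ can change, and its value at time $n$ is the value of $-B/A-x_{i_n}$ at time $n-1$. All the variables are $O(1)$. So by \eqref{eq-fixed}, $A$ and $B$ may be computed from $F^\circ$ up to an error $O(\eps^3)$.

Suppose that $x_{i_n}=z_k$. Then $A=1+O(\eps)$ and $B=-1+O(\eps)$. Hence $c_n=0$ and $-B/A-z_k=1-z_k+O(\eps)$. This proves (i), and it proves (iii) once (ii) is known.

Suppose that $x_{i_n}=u_{j_k}$. By (i), $z_k=1+O(\eps)$, while $\eps z_{k'}^2=O(\eps^3)$ for $k'\ne k$. Therefore
$$A=\eps z_k^2P_k+O(\eps^3),\qquad -B=\eps z_k^2Q_k+O(\eps^3).$$
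There are three cases.
\begin{itemize}
\item If the instruction has type (a), then $c_n=1$ and $-B/A=R_k+O(\eps)$.
\item If it is a test and $\psi_k$ has nonzero value, then $v_{n-1}(P_k)=0$. So $c_n=1$ and $-B/A=O(\eps)$.
\item If it is a test and $\psi_k$ has value $0$, then $P_k=\eps+O(\eps^2)$. So both $A$ and $-B$ are of the form $\eps^2+O(\eps^3)$. Hence $c_n=2$ and $-B/A=1+O(\eps)$.
\end{itemize}
In each case $-B/A$ has the value prescribed by $R_k$. This proves (ii) and the claim.

By induction, the values of the registers follow the run of the program. In particular, every $v_n$ is centred on $U$.

\smallskip
{\it Step 4: conclusion.}
The $k$-th instruction of round $n$ is executed by the involution with index $n\ell+3k-1$, and $w_{n\ell+3k-1}=\beta_kq^n$. By Proposition \ref{prop-series} and Lemma \ref{lem-transfer}(1), the class $\mu^*D$ has order $\alpha+t$ along $E$, where
$$\alpha:=\frac{\beta_1+\dots+\beta_p}{1-q},\qquad t:=\sum_{k=1}^p\beta_k\sum_{n\in \mathcal{Z}_k}q^n.$$
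By Lemma \ref{lem-basic}(3), $\gamma(\mu^*D-\alpha E)$ is pseudo-effective and has order $\gamma t$ along $E$. This class is a combination of $\mu^*\Theta$, the $\mu^*H_j$ and $E$ with real algebraic coefficients. So $\gamma t$ is realizable by Proposition \ref{prop-realize}.
\end{proof}

\section{Examples of programs}

We write $u\leftarrow u+R$ for the pair of instructions $u\leftarrow0-u$ and $u\leftarrow R-u$. Both examples compute a flag $f$, use it, and then erase it by a second test. This is a standard device of reversible computation; see \cite{Ben}.

\begin{example}\label{ex-affine}
Let $(n_j)$, $d$ and $e$ be as in Theorem \ref{thmB}. Consider the following program with registers $x,y,f$:
\begin{align*}
f&\leftarrow[x=0]-f,\\
x&\leftarrow x+f\cdot(dy+e),\\
y&\leftarrow y+f\cdot\big((d-1)x+e\big)/d,\\
f&\leftarrow[x-y=0]-f,\\
x&\leftarrow x-1.
\end{align*}
It has $p=8$ instructions, of which the first and the sixth are tests. Its shape does not depend on $d$ or $e$.

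Suppose that a round starts from $(0,y,0)$, and put $y':=dy+e$. The first test succeeds and sets $f=1$. The next two lines give $x=y'$ and $y=y'$. So the second test succeeds and resets $f=0$, and the round ends at $(y'-1,y',0)$. If instead a round starts from $(x,y,0)$ with $0<x<y$, then both tests fail and the round ends at $(x-1,y,0)$.

Thus, when $y'$ is a positive integer, a successful round is followed by the next one exactly $y'$ rounds later. Take the input $(0,\,(n_1-n_0-e)/d,\,0)$. The successive values of $y'$ are then $n_1-n_0,\ n_2-n_1,\dots$. Hence
$$\mathcal{Z}_1=\mathcal{Z}_6=\{n_j-n_0\mid j\ge0\}.$$
\end{example}

The second example gives a proof of Theorem \ref{thmA} which does not use Theorem \ref{thm-trans}.

\begin{example}\label{ex-liouville}
Add a register $s$, and replace the second and third lines of Example \ref{ex-affine} by
$$s\leftarrow s+fy^2,\qquad y\leftarrow y+fs^2,\qquad x\leftarrow x+fy.$$
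Start from $x=f=0$ and $y=s=1$. As before, the two tests succeed in the same rounds $0=n_0<n_1<\cdots$, and the gaps $n_{j+1}-n_j$ are the successive new values of $y$. The first gap is $5$, and each gap is at least the fourth power of the preceding one. So $n_{j+1}/n_j\to\infty$.

Let $q$ be the number attached to the shape of this program. By Theorem \ref{thm-program}, $t:=\sum_jq^{n_j}$ is realizable. The partial sum $t_h:=\sum_{j\le h}q^{n_j}$ lies in the number field $\Q(q)$ and has logarithmic height $O(n_h)$. If $t$ were algebraic, Liouville's inequality would give $t-t_h\ge\exp(-cn_h)$ for some constant $c$ and all $h\geq 1$. This contradicts $t-t_h\le q^{n_{h+1}}/(1-q)$. So $t$ is transcendental.
\end{example}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $q$ and $\beta_1,\dots,\beta_8$ be given by Theorem \ref{thm-program} for the shape of Example \ref{ex-affine}. Taking $\gamma=q^{n_0}/(\beta_1+\beta_6)$, we find that $\sum_jq^{n_j}$ is realizable. The theorem now follows from Lemma \ref{lem-basic}(1).
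\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{thmB} to $n_j=j^2$, for which $d=1$ and $e=2$, and use Theorem \ref{thm-trans}(1). Alternatively, combine Example \ref{ex-liouville} with Lemma \ref{lem-basic}(1).
\end{proof}

\section{Proof of Corollaries \ref{corA}, \ref{corB} and \ref{corC}}

\begin{proof}[Proof of Corollary \ref{corA}]
For $1\le i\le k$, the proof of Theorem \ref{thmB} gives a triple $(Y_i,L_i,\Gamma_i')$ over $\Q$ such that $L_i$ has order $t_i:=\sum_{j\ge0}q^{(i+1)^j}$ along $\Gamma_i'$. The number $q$ is the same for all $i$. Let $Y:=Y_1\times\dots\times Y_k$ and $L:=L_1\boxplus\dots\boxplus L_k$, and let $\Gamma_i$ be the preimage of $\Gamma_i'$. By Lemmas \ref{lem-transfer}(2) and \ref{lem-basic}(1), $\sigma_{\Gamma_i}(L)=\tau_{\Gamma_i}(L)=t_i$. These numbers are algebraically independent by Theorem \ref{thm-trans}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
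Let $T$ be a closed positive current in $c_1(L)$, with generic Lelong number $\nu$ along $\Gamma$. By Siu's decomposition, $T-\nu[\Gamma]$ is positive. So $L-\nu\Gamma$ is pseudo-effective, and $\nu\le\tau_\Gamma(L)$. On the other hand, $\nu$ is at least the minimal multiplicity of $c_1(L)$ along $\Gamma$, which equals $\sigma_\Gamma(L)$; see \cite[Sections 3 and 5]{Bo}. Hence $\nu=\sigma_\Gamma(L)=\tau_\Gamma(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Let $L$ have transcendental order $t$ along a smooth prime divisor $\Gamma\subseteq Y$, as constructed above. Choose a very ample divisor $G$ such that $H:=L+G$ is ample. Since $L+\delta G$ is big for $\delta>0$, there are effective divisors $\Delta_i\sim k_iL+e_iG$ with integers $0<e_i<k_i$ and $e_i/k_i\to0$.

Take $Y_1\in|G|$ very general. By Bertini's theorem, $Y_1$ and $Y_2:=Y_1\cap\Gamma$ are smooth and irreducible. Moreover, $Y_2$ is not contained in any component of any $\Delta_i$ other than $\Gamma$. Complete $Y\supset Y_1\supset Y_2$ to an admissible flag. Let $(\nu_1,\nu_2,\dots)$ be its valuation and $\mathcal{B}$ the Newton--Okounkov body of $H$.

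Let $s\in H^0(Y,kH)$ be nonzero, and write $\dv(s)=\nu_1(s)Y_1+\Delta$. Then
$$\Delta\sim kL+(k-\nu_1(s))G,\qquad \nu_2(s)=\ord_{Y_2}(\Delta|_{Y_1})\ge\ord_\Gamma(\Delta).$$
Since $L$ is not big by Lemma \ref{lem-basic}(2), we have $\nu_1(s)\le k$. Along any sequence of sections with $\nu_1(s)/k\to1$, the classes of $\Delta/k$ converge to $L$, and so $\liminf\nu_2(s)/k\ge t$. Thus $\nu_1\le1$ on $\mathcal{B}$, and $\nu_2\ge t$ on $\mathcal{B}\cap\{\nu_1=1\}$.

The section of $k_iH$ with divisor $(k_i-e_i)Y_1+\Delta_i$ has $\nu_1=k_i-e_i$ and $\nu_2=\ord_\Gamma(\Delta_i)$. After division by $k_i$, this pair converges to $(1,t)$. As $\mathcal{B}$ is compact, $\mathcal{B}\cap\{\nu_1=1,\ \nu_2=t\}$ is a nonempty face of $\mathcal{B}$. Any extreme point of this face is an extreme point of $\mathcal{B}$ with second coordinate $t$.
\end{proof}

\end{document}
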